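\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Av}{\mathsf A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bL}{\mathbf L}
\newcommand{\zz}{\mathbf 0}
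\newcommand{\oo}{\mathbf 1}

\begin{document}

\title{On the quenched invariance principle for stationary random fields
beyond Hannan's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Reding and Peligrad (2020) proved a central limit theorem for stationary
random fields started from a fixed past, and Reding and Zhang (2021) gave its
functional form. Both results need Hannan's condition, an adapted field and an
ergodic coordinate shift. We prove the quenched functional theorem under a
strictly weaker projective condition, with no ergodicity or adaptedness
assumption. The new condition also covers adapted fields satisfying the
Maxwell--Woodroofe condition, and for these no random centering is needed. If
the sides of the rectangles grow at $r$ unrelated rates, the condition is
imposed in $L^2\log^{r-1}L$. For $r\ge2$ we show that no Young function of
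smaller order will do, even for bounded functions of an i.i.d.\ field. Linear
random fields are treated as an application.
\end{abstract}

\section{Introduction}

The central limit theorem (CLT) for a stationary process describes its behavior
in equilibrium. Often only one past trajectory is available, and one wants to
know whether the theorem survives conditioning on it. When it does for almost
every past, the theorem is called quenched. For sequences, the answer is known
under the two standard projective criteria in $L^2$. Under the condition of
Hannan (1973), the quenched CLT holds after a random centering (Cuny and
Peligrad (2012), Voln\'y and Woodroofe (2014)), and so does its functional form
(Cuny and Voln\'y (2013)). Under the condition of Maxwell and Woodroofe (2000),
the quenched functional CLT holds without centering (Cuny and Merlev\`ede
(2014)). Neither criterion implies the other; see Durieu (2009).

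For random fields indexed by $\Z^d$ with a commuting filtration, the annealed
theory is now comparable. Voln\'y and Wang (2014) treated Hannan's condition,
while Peligrad and Zhang (2018) and Giraudo (2018) treated the
Maxwell--Woodroofe condition. Voln\'y (2019) showed that normalized
ortho-martingales converge in law without any ergodicity assumption. The limit
need not be normal; see also Giraudo et al.\ (2024) and Voln\'y (2026).

The quenched theory is less complete. Peligrad and Voln\'y (2020) treated
ortho-martingales and coboundaries. For ortho-martingales they assumed a second
moment for sums over cubes and an $L^2\log^{d-1}L$ moment for sums over
rectangles. Zhang et al.\ (2020) obtained the quenched CLT under Hannan's
condition in these two spaces. The strongest results we know are those of Reding
and Zhang (2021), who proved the functional form under the same hypotheses. All
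three papers assume that the field is adapted and that one coordinate shift is
ergodic.

Our aim is to go beyond these results in three respects. First, we replace
Hannan's condition by a weaker one which also contains the Maxwell--Woodroofe
condition. In particular, the theorem of Cuny and Merlev\`ede extends to random
fields. Second, we remove the ergodicity and adaptedness assumptions. Third, we
find the right Orlicz space for each regime between cubes and unrestricted
rectangles in which the sides fall into groups of comparable length. One might
hope that a projective condition in $L^2$, together with a moment condition on
the field itself, suffices for rectangles. We show that this fails even for
bounded fields.

The use of ergodic maximal operators to pass from a dense class to the general
case comes from Cuny and Voln\'y (2013) and Cuny and Merlev\`ede (2014). The use
of dyadic scales under the Maxwell--Woodroofe condition goes back to Peligrad
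and Utev (2005). What we add is a conditional maximal inequality which can be
applied one direction at a time and is stable under translations, and an
induction on the dimension which makes the theorem of Voln\'y (2019) quenched.

Section 2 contains the notation and the results. In Section 3 we reduce the
limit theorems to the case of bounded ortho-martingale differences, which is
settled in Section 4. Section 5 gives the counterexample and the application to
linear fields. The classical results that we use are stated in the Appendix.

\section{Preliminaries and Results}

Bold letters denote elements of $\Z^d$ or $[0,1]^d$. Inequalities, products,
integer parts, $\wedge$, $\vee$ and $2^{\bk}$ are understood coordinatewise. We
set $|\bn|=n_1\cdots n_d$, and $\bn\to\infty$ means $\min_jn_j\to\infty$.

Let $T_1,\dots,T_d$ be commuting invertible measure preserving maps of a
standard Borel probability space $(\Omega,\mathcal K,P)$. Put $U_jf=f\circ T_j$
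and $U^{\bi}=U_1^{i_1}\cdots U_d^{i_d}$. Let $\F_{\bi}=T^{-\bi}\F_{\zz}$ be an
increasing family of sigma algebras generating $\mathcal K$, and write
$E_{\bi}=E(\cdot|\F_{\bi})$. We assume that the filtration is commuting:
$E_{\bi}E_{\bk}=E_{\bi\wedge\bk}$. We denote by $P^\omega$ a regular version of
$P(\cdot|\F_{\zz})(\omega)$. Define
\[
\F^j_k=\bigvee_{\bi:\,i_j\le k}\F_{\bi},\qquad E^j_k=E(\cdot|\F^j_k),\qquad
\PP_{\bi}=\prod_{j=1}^d(E^j_{i_j}-E^j_{i_j-1}).
\]
Then $E_{\bi}=\prod_jE^j_{i_j}$, and the operators $U_j,E^j_k$ of one direction
commute with those of any other direction. The $\PP_{\bi}$ are mutually
orthogonal projections in $L^2$. An ortho-martingale difference is a function
$D$ with $D=\PP_{\zz}D$.

For $f\in L^2$ let
\begin{equation}\label{sums}
S_{\bn}(f)=\sum_{\oo\le\bi\le\bn}U^{\bi}f,\qquad
\bar S_{\bn}(f)=\prod_{j=1}^d(I-E^j_0)S_{\bn}(f)
=\sum_{\bi\ge\oo}\PP_{\bi}S_{\bn}(f).
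\end{equation}
For $\F_{\zz}$-measurable $f$ this is the centering used by Zhang et al.\
(2020). When $d=2$ it reads
$\bar S_{n,m}=S_{n,m}-E_{n,0}S_{n,m}-E_{0,m}S_{n,m}+E_{0,0}S_{n,m}$.

Let $W_{\bn}(f)\in C([0,1]^d)$ be equal to $S_{\bk}(f)/\sqrt{|\bn|}$ at the grid
points $(k_j/n_j)_j$ and multilinear on each cell. Define $\bar W_{\bn}(f)$ from
$\bar S_{\bk}(f)$ in the same way. Weak convergence of these processes implies
that of the step processes in the uniform metric. Our field is
$X_{\bi}=U^{\bi}X_{\zz}$ with $X_{\zz}\in L^2$, and we omit $f$ from the
notation when $f=X_{\zz}$.

Throughout, we fix a partition of $\{1,\dots,d\}$ into $r$ nonempty groups. For
$c\ge1$ set
\[
\NN_c=\{\bn\ge\oo:\ n_j\le c\,n_l\text{ whenever $j,l$ are in the same group}\}.
\]
Convergence \emph{along admissible rectangles} means convergence as
$\bn\to\infty$ within $\NN_c$, for every $c$. The case $r=1$ includes cubes. For
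$r=d$ there is no restriction on $\bn$.

For a Young function $\Psi$ let
$\|f\|_\Psi=\inf\{\lambda>0:E\Psi(|f|/\lambda)\le1\}$. We use
\[
\varphi_r(x)=x\log^{r-1}(e+x),\qquad \Phi_r(x)=\varphi_r(x^2).
\]
Thus $\|f\|_2^2\le\|f\|_{\Phi_r}^2=\|f^2\|_{\varphi_r}$, with equality for
$r=1$. For $\F_{\zz}$-measurable $f$, the Maxwell--Woodroofe norm is
\[
\|f\|_{MW,\Psi}=\sum_{\bk\ge\zz}|2^{\bk}|^{-1/2}\,
\|E_{\oo}S_{2^{\bk}}(f)\|_\Psi .
\]
Its first term is $\|f\|_\Psi$.

\medskip
\noindent\textbf{Condition $(\mathrm P_r)$.} There are $\F_{\zz}$-measurable
functions $f_{\bu}$, $\bu\in\Z^d$, such that
\[
\sum_{\bu}\|f_{\bu}\|_{MW,\Phi_r}<\infty\quad\text{and}\quad
\PP_{\bi}\Big(X_{\zz}-\sum_{\bu}U^{-\bu}f_{\bu}\Big)=0\ \text{ for all }\bi\in\Z^d.
\]

\begin{theorem}\label{main}
Assume $(\mathrm P_r)$. There are probability measures $\mu^\omega$ on
$C([0,1]^d)$ such that, for almost all $\omega$, we have
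$\mu^{T_j\omega}=\mu^\omega$ for every $j$ and
\[
\bar W_{\bn}\Rightarrow\mu^\omega\ \text{ under $P^\omega$ along admissible
rectangles.}
\]
(a) If the $\Z^d$-action is ergodic, then $\mu^\omega$ is almost surely equal to
one measure, which is also the limit law under $P$.

\noindent(b) If one of the $T_j$ is ergodic, this measure is the law of
$\sigma W$, where $W$ is a standard Brownian sheet and
$\sigma^2=\lim_{\bn\to\infty}E\bar S_{\bn}^2/|\bn|$.
\end{theorem}

The choice $f_{\bu}=\PP_{\zz}X_{\bu}$ gives
$U^{-\bu}f_{\bu}=\PP_{-\bu}X_{\zz}$ and
$E_{\oo}S_{\bn}(f_{\bu})=U^{\oo}f_{\bu}$ for all $\bn$. Hence we obtain the
following corollary.

\begin{corollary}\label{hannan}
The conclusions of Theorem \ref{main} hold if
\begin{equation}\label{H}
\sum_{\bu\in\Z^d}\|\PP_{\zz}X_{\bu}\|_{\Phi_r}<\infty .
\end{equation}
\end{corollary}

Theorems 2.3, 2.4, 4.1 and 4.2 of Zhang et al.\ (2020), and the two main
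theorems of Reding and Zhang (2021), are contained in the case of this corollary
where $r\in\{1,d\}$, the field is adapted and one $T_j$ is ergodic. Section 5
shows that $(\mathrm P_r)$ is strictly weaker than (\ref{H}).

Under (\ref{H}) the centering cannot be dropped, even for $d=1$ (Voln\'y and
Woodroofe (2010)). It can be dropped under the Maxwell--Woodroofe condition.

\begin{theorem}\label{MW}
Let $X_{\zz}$ be $\F_{\zz}$-measurable and assume
\begin{equation}\label{MWc}
\sum_{\bn\ge\oo}\frac{\|E_{\oo}S_{\bn}\|_{\Phi_r}}{|\bn|^{3/2}}<\infty .
\end{equation}
Then $(\mathrm P_r)$ holds, and the conclusions of Theorem \ref{main} remain
true with $W_{\bn},S_{\bn}$ in place of $\bar W_{\bn},\bar S_{\bn}$. Condition
(\ref{MWc}) is satisfied as soon as
\begin{equation}\label{simple}
\sum_{\bu\ge\oo}\frac{\|E_{\oo}X_{\bu}\|_{\Phi_r}}{|\bu|^{1/2}}<\infty .
\end{equation}
\end{theorem}

For $r=1$, (\ref{MWc}) is the hypothesis of the annealed theorems of Peligrad
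and Zhang (2018) and Giraudo (2018) for adapted fields. For $r=d$, already
(\ref{simple}) is weaker than the condition
$\sum\|E_{\oo}X_{\bu}\|_q/|\bu|^{1/q}<\infty$, $q>2$, of Zhang et al.\ (2020).
It is also weaker than the condition
$\sum\|E_{\oo}X_{\bu}\|_{\Phi_d}/\Phi_d^{-1}(|\bu|)<\infty$ of Reding and Zhang
(2021).

If only the CLT is wanted, (\ref{H}) can be relaxed in another way, in the
spirit of Cuny and Peligrad (2012).

\begin{corollary}\label{path}
Let $X_{\zz}$ be $\F_{\zz}$-measurable and set
$D_{\bm}=\sum_{\zz\le\bu\le\bm}\PP_{\zz}X_{\bu}$. Assume that $D_{\bm}\to D$
a.s.\ as $\bm\to\infty$ and that $\|\sup_{\bm}|D_{\bm}|\|_{\Phi_r}<\infty$.
Then, for almost all $\omega$, $\bar S_{\bn}/\sqrt{|\bn|}$ converges in law
under $P^\omega$ along admissible rectangles. The limit is $N(0,ED^2)$ if one of
the $T_j$ is ergodic.
\end{corollary}

The last result shows that $\Phi_r$ is the right function in all these
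statements.

\begin{theorem}\label{sharp}
Let $r\ge2$ and let $\Psi$ be a Young function with $\Psi(x)/\Phi_r(x)\to0$ as
$x\to\infty$. There is a bounded centered field, adapted to a filtration
generated by i.i.d.\ variables, such that
\[
\sum_{\bu}\|\PP_{\zz}X_{\bu}\|_\Psi<\infty,\qquad
\sum_{\bn\ge\oo}|\bn|^{-3/2}\|E_{\oo}S_{\bn}\|_\Psi<\infty ,
\]
and with the following property. For almost all $\omega$ there is a sequence
$\bn\to\infty$ in $\NN_1$ along which neither $\bar S_{\bn}/\sqrt{|\bn|}$ nor
$S_{\bn}/\sqrt{|\bn|}$ is tight under $P^\omega$, whatever constants are
subtracted.
\end{theorem}

\begin{remark}
Peligrad and Voln\'y (2020) gave a counterexample for $d=r=2$ with moments
$x^2\log^{1-\varepsilon}x$. It is an ortho-martingale difference, and so it is
necessarily unbounded. Theorem \ref{sharp} concerns only the choice of the
norm: we do not claim that $(\mathrm P_r)$ is necessary for an individual field.
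\end{remark}

\section{Proofs}

The idea is to write $X_{\zz}$ as a series of elementary functions, to prove a
conditional maximal inequality for each of them, and to observe that the bounded
ones are ortho-martingale differences up to coboundaries. The theorems then
reduce to the following proposition, proved in Section 4.

\begin{prop}\label{bounded}
Let $D$ be a bounded ortho-martingale difference. For almost all $\omega$, the
law of $W_{\bn}(D)$ under $P^\omega$ converges as $\bn\to\infty$ to a measure
$\mu^\omega$ with $\mu^{T_j\omega}=\mu^\omega$ for all $j$. If one of the $T_j$
is ergodic, $\mu^\omega$ is the law of $\|D\|_2W$.
\end{prop}

Let $Q_j=E^j_0U_j$. These are commuting positive operators which contract every
Luxemburg norm. For $\F_{\zz}$-measurable $g$ and $\bi\ge\zz$ we have
$Q^{\bi}g=E_{\zz}U^{\bi}g$. For $\bL,\bn\ge\oo$ put
\[
V_{j,L}=\sum_{i=0}^{L-1}Q_j^i,\quad V_{\bL}=\prod_jV_{j,L_j},\quad
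\Av_{\bn}=\frac1{|\bn|}\sum_{\oo\le\bi\le\bn}Q^{\bi},\quad
a_{\bL}(g)=\frac1{|\bL|}\prod_j(I-Q_j^{L_j})g .
\]
Note that $E_{\oo}S_{\bL}(g)=U^{\oo}V_{\bL}g$.

\begin{definition}
An \emph{atom} is a function given in the form $U^{-\bu}a_{\bL}(g)$, with
$\bu\in\Z^d$ and $g\in L^{\Phi_r}(\F_{\zz})$. Its \emph{cost} is
$|\bL|^{-1/2}\|g\|_{\Phi_r}$. We call it bounded if $g$ is bounded.
\end{definition}

The $L^2$ norm of an atom is at most $2^d$ times its cost.

\begin{lemma}\label{dec}
Every $\F_{\zz}$-measurable $f$ with $\|f\|_{MW,\Phi_r}<\infty$ is the sum in
$L^2$ of a series of atoms with $\bu=\zz$ and total cost at most
$\|f\|_{MW,\Phi_r}$.
\end{lemma}

\begin{proof}
Since $V_{j,2L}=(I+Q_j^L)V_{j,L}$, we have
$\frac1LV_{j,L}-\frac1{2L}V_{j,2L}=\frac1{2L}(I-Q_j^L)V_{j,L}$. Telescoping in
each direction gives
\[
\sum_{\bk\in\{0,\dots,K-1\}^d}a_{2^{\bk}}(2^{-d}V_{2^{\bk}}f)
=\prod_j(I-2^{-K}V_{j,2^K})f .
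\]
The right side tends to $f$ in $L^2$, because the $2^{-K}V_{j,2^K}$ are
commuting contractions and $\|V_{j,2^K}f\|_2\le2^{K/2}\|f\|_{MW,\Phi_r}$.
\end{proof}

The next lemma is the main estimate. Its constant depends only on $d$.

\begin{lemma}\label{max}
Let $a=U^{-\bu}a_{\bL}(g)$ and $\bu^-=(-\bu)\vee\zz$. For all $\bn\ge\oo$,
\[
E_{\zz}\|\bar W_{\bn}(a)\|_\infty^2\le
\frac{C}{|\bL|}\,\Av_{2(\bn\vee\bL)}\big(Q^{\bu^-}(g^2)\big)\quad\text{a.s.}
\]
If $\bu=\zz$, the same bound holds for $W_{\bn}(a)$.
\end{lemma}

\begin{proof}
\emph{One direction.} Fix $j$ and drop it from the notation. Let
$\Sigma_k=L^{-1}\sum_{i=1}^kU^i(I-Q^L)$. We construct finitely many operators
$B_\beta$, built from $U$ and the $E_i$ and not depending on $k$, together with
numbers $c_{k,\beta}$ and integers $\tau(k,\beta)\ge0$. They will satisfy, for
$1\le k\le n$ and all $h\in L^2(\F^j_0)$,
\begin{gather}
\Sigma_kh=\sum_\beta c_{k,\beta}E_{\tau(k,\beta)}B_\beta h,\qquad
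\sum_\beta c_{k,\beta}^2\le3,\label{rep}\\
\sum_\beta E_0(B_\beta h)^2\le\frac{6n}{L}\cdot\frac1{2(n\vee L)}
\sum_{l=1}^{2(n\vee L)}E_0(U^lh)^2 .\label{sq}
\end{gather}
In both cases below we start from
$\Sigma_kh=L^{-1}\sum_{i=1}^k(E_iU^ih-E_iU^{i+L}h)$.

If $n\le L$, take $B_l=\sqrt n\,L^{-1}U^l$ for $1\le l\le2L$. The formula for
$\Sigma_kh$ uses $2k$ distinct operators $B_l$, with coefficients
$\pm n^{-1/2}$. Both (\ref{rep}) and (\ref{sq}) follow.

If $n>L$, put $\gamma_i=L^{-1}\sum_{l=i}^{i+L-1}U^lh$ and
$B_*h=\sum_{i=1}^n(E_i-E_{i-1})\gamma_i$. Then
\[
\Sigma_kh=\sum_{i=1}^k(E_i\gamma_i-E_i\gamma_{i+1})
=E_kB_*h+E_0\gamma_1-E_k\gamma_{k+1}.
\]
Take $B_*$ and two copies of each $L^{-1/2}U^l$, $1\le l\le2n$. Each of the last
two terms uses $L$ of these operators with coefficients $\pm L^{-1/2}$, which
gives (\ref{rep}). By orthogonality and convexity,
\[
E_0(B_*h)^2\le\frac1L\sum_{l=1}^{2n}\sum_{i=1}^nE_0\big((E_i-E_{i-1})U^lh\big)^2
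\le\frac1L\sum_{l=1}^{2n}E_0(U^lh)^2,
\]
and (\ref{sq}) follows.

\emph{All directions.} Operators of the other directions preserve
$\F^j_0$-measurability, so the representations (\ref{rep}) can be multiplied.
With $B_\beta=\prod_jB^j_{\beta_j}$, the Cauchy--Schwarz inequality gives
\[
\max_{\bk\le\bn}S_{\bk}(a_{\bL}(g))^2\le
3^d\sum_\beta\sup_{\bi\ge\zz}(E_{\bi}B_\beta g)^2 .
\]
We apply $E_{\zz}$ and the inequality (\ref{doob}) of the Appendix. Then we use
(\ref{sq}) in direction $1$ with $h=B^2_{\beta_2}\cdots B^d_{\beta_d}g$, in
direction $2$ with $h=B^3_{\beta_3}\cdots B^d_{\beta_d}U_1^{l_1}g$, and so on.
The result is
\begin{equation}\label{unc}
E_{\zz}\max_{\bk\le\bn}S_{\bk}(a_{\bL}(g))^2\le
72^d\,\frac{|\bn|}{|\bL|}\,\Av_{2(\bn\vee\bL)}(g^2).
\end{equation}

\emph{Centering and translation.} Expanding the product in (\ref{sums}) and
using Jensen's inequality, we get for every $f\in L^2$
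\begin{equation}\label{cen}
E_{\zz}\max_{\bk\le\bn}\bar S_{\bk}(f)^2\le
4^dE_{\zz}\max_{\bk\le\bn}S_{\bk}(f)^2 .
\end{equation}
Let $\bu^+=\bu\vee\zz$ and $f=U^{\bu^-}a_{\bL}(g)$, so that $a=U^{-\bu^+}f$. If
$u_j>0$, then $f$ is $\F^j_0$-measurable, and $I-E^j_0$ annihilates $U^{\bi}f$
when $i_j\le0$. Hence $\bar S_{\bk}(a)=\bar S_{\bk-\bu^+}(f)$, an empty sum
being zero. Moreover,
\[
E_{\zz}\max_{\bk\le\bn}S_{\bk}(f)^2
=Q^{\bu^-}E_{\zz}\max_{\bk\le\bn}S_{\bk}(a_{\bL}(g))^2 .
\]
The lemma now follows from (\ref{unc}) and (\ref{cen}).
\end{proof}

The rectangle $\bn\vee\bL$ need not be admissible. This does no harm, by the
following lemma.

\begin{lemma}\label{erg}
For $h\ge0$, $c\ge1$ and $\bL\ge\oo$,
\[
E\sup_{\bn\in\NN_c}\big(\Av_{2(\bn\vee\bL)}h\big)^{1/2}\le
C(d,c)\,\|h\|_{\varphi_r}^{1/2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat those $\bn$ for which $J=\{j:n_j>L_j\}$ is a given set. The
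averages in the directions outside $J$ then do not depend on $\bn$. They
transform $h$ into a function $h_J$ with
$\|h_J\|_{\varphi_r}\le\|h\|_{\varphi_r}$. Let $M_s$ be the maximal operator
over cubes for the $Q_j$ with $j$ in $J$ and in the $s$-th group (the identity
if there is no such $j$). Enlarging each side to the largest one in its group
gives $\Av_{2(\bn\vee\bL)}h\le c^dM_1\cdots M_rh_J$. By Theorem \ref{fava},
\[
E(M_1\cdots M_rh_J)^{1/2}\le\int_0^\infty
\min\big(1,C\|h\|_{\varphi_r}\lambda^{-2}\big)\,d\lambda
=2\big(C\|h\|_{\varphi_r}\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cob}
For a bounded atom $a$ there are a bounded ortho-martingale difference $D$ and a
constant $C_a$ such that, almost surely and for all $\bn$,
\[
E_{\zz}\|W_{\bn}(a)-W_{\bn}(D)\|_\infty^2+
E_{\zz}\|\bar W_{\bn}(a)-W_{\bn}(D)\|_\infty^2\le C_a(\min_jn_j)^{-1/2}.
\]
\end{lemma}

\begin{proof}
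We have $a=\prod_jU_j^{-u_j}(I-Q_j)\gamma$, where $\gamma=V_{\bL}g/|\bL|$ is
bounded and $\F_{\zz}$-measurable. Since $Q_j=U_jE^j_{-1}$, we have
$I-Q_j=(I-E^j_{-1})+(I-U_j)E^j_{-1}$. Also, $U_j^{-u_j}-I$ is $I-U_j$ times a
finite combination of powers of $U_j$. Therefore
\[
U_j^{-u_j}(I-Q_j)=(I-E^j_{-1})+(I-U_j)R_j,
\]
where $R_j$ is an operator of direction $j$ which is bounded on $L^\infty$.
Expanding the product gives $a=\sum_J\prod_{j\notin J}(I-U_j)\gamma_J$, summed
over $J\subset\{1,\dots,d\}$. Here $\gamma_J$ is bounded, and
$\gamma_J=(E^j_0-E^j_{-1})\gamma_J$ for $j\in J$. Let $D$ be the term with
$J=\{1,\dots,d\}$.

For any other $J$, the sums telescope in the directions outside $J$. So the
maximal partial sum of that term is at most
$2^d\max_{\bi}\max_{\bk\le\bn}|S^J_{\bk}(U^{\bi}\gamma_J)|$. Here $S^J$ sums only
in the directions of $J$, and $\bi$ runs over
$\prod_{j\notin J}\{1,\dots,n_j+1\}$. Bound the maximum over $\bi$ of the fourth
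powers by their sum. By (\ref{doob}) and (\ref{burk}), the conditional fourth
moment is then at most
\[
C_a\prod_{j\notin J}n_j\prod_{j\in J}n_j^2\le C_a|\bn|^2/\min_jn_j .
\]
This bounds the first term of the lemma. The second is bounded through
(\ref{cen}), because $\bar W_{\bn}(D)=W_{\bn}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If all the $\PP_{\bi}$ annihilate a function, they annihilate its translates,
and its centered sums (\ref{sums}) vanish. By $(\mathrm P_r)$ and Lemma
\ref{dec}, we may therefore assume that $X_{\zz}$ is a series of atoms with
finite total cost. Set
\[
\nu_c(f)=\sup_{\bn\in\NN_c}\big(E_{\zz}\|\bar W_{\bn}(f)\|_\infty^2\big)^{1/2}.
\]
Suppose $f$ is a series of atoms with total cost $\kappa$. The conditional
Minkowski inequality and Lemmas \ref{max} and \ref{erg} give
\begin{equation}\label{cost}
E\nu_c(f)\le C(d,c)\kappa,\qquad
\sup_{\bn\ge\oo}|\bn|^{-1/2}\|\bar S_{\bn}(f)\|_2\le C\kappa .
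\end{equation}

Bounded functions are dense in $L^{\Phi_r}(\F_{\zz})$. So for each $q$ there is
a finite sum $Y_q$ of bounded atoms such that $X_{\zz}-Y_q$ is a series of atoms
with total cost at most $2^{-q}$. By (\ref{cost}), almost surely
$\nu_c(X_{\zz}-Y_q)\to0$ for all integers $c$.

By Lemma \ref{cob} and Proposition \ref{bounded}, for almost all $\omega$ the law
of $\bar W_{\bn}(Y_q)$ under $P^\omega$ converges to the measure $\mu_q^\omega$
attached to some bounded ortho-martingale difference $D_q$. We use the bounded
Lipschitz metric on laws, which is complete. For $\bn\in\NN_c$, the laws of
$\bar W_{\bn}$ and $\bar W_{\bn}(Y_q)$ under $P^\omega$ are within
$\nu_c(X_{\zz}-Y_q)(\omega)$ of each other. Hence $(\mu_q^\omega)_q$ is a Cauchy
sequence, and the law of $\bar W_{\bn}$ converges to its limit $\mu^\omega$ along
admissible rectangles. Invariance under the $T_j$ passes to the limit.

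If the action is ergodic, the invariant measurable map $\omega\mapsto\mu^\omega$
is a.s.\ constant, and (a) follows by integration. For (b), Lemma \ref{cob} gives
$\|\bar S_{\bn}(Y_q)\|_2/\sqrt{|\bn|}\to\|D_q\|_2$. By (\ref{cost}), the limits
$\lim_{\bn}\|\bar S_{\bn}\|_2/\sqrt{|\bn|}$ and $\lim_q\|D_q\|_2$ exist and have
a common value $\sigma$. Since $\mu_q^\omega$ is the law of $\|D_q\|_2W$, (b)
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MW}]
The function $v(\bn)=\|V_{\bn}X_{\zz}\|_{\Phi_r}=\|E_{\oo}S_{\bn}\|_{\Phi_r}$ is
subadditive in each coordinate. Averaging $v(N)\le v(n)+v(N-n)$ over $1\le n<N$
in each coordinate gives
$v(2^{\bk})\le4^d|2^{\bk}|^{-1}\sum_{\bn\le2^{\bk}}v(\bn)$. Summing over $\bk$,
we see that (\ref{MWc}) implies $\|X_{\zz}\|_{MW,\Phi_r}<\infty$.

Thus $(\mathrm P_r)$ holds with a single term, and $X_{\zz}$ itself is a series
of atoms with $\bu=\zz$ and finite total cost. For such atoms Lemmas \ref{max}
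and \ref{cob} hold without centering, so the preceding proof applies to
$W_{\bn}$. Finally, (\ref{simple}) implies (\ref{MWc}) because
$v(\bn)\le\sum_{\oo\le\bu\le\bn}\|E_{\oo}X_{\bu}\|_{\Phi_r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{path}]
The limit $D$ is an ortho-martingale difference in $L^{\Phi_r}$, so Corollary
\ref{hannan} applies to it. As in Zhang et al.\ (2020), we start from
$\bar S_{\bn}=\sum_{\oo\le\bi\le\bn}U^{\bi}D_{\bn-\bi}$. Put
$g_N=\sup_{\bm\ge N\oo}|D_{\bm}-D|$ and $h_N=g_N^2+g_0^21_{\{g_0>N\}}$. By
orthogonality,
\[
\frac{E_{\zz}(\bar S_{\bn}-S_{\bn}(D))^2}{|\bn|}
=\frac1{|\bn|}\sum_{\oo\le\bi\le\bn}Q^{\bi}\big((D_{\bn-\bi}-D)^2\big)
\le2^d\Av_{2\bn}h_N+N^3\sum_j\frac1{n_j}.
\]
Since $\|h_N\|_{\varphi_r}\to0$, Lemma \ref{erg} shows that the left side tends
to zero a.s.\ along admissible rectangles.
\end{proof}

\section{Functional CLT for ortho-martingales without ergodicity}

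In this section we prove Proposition \ref{bounded}. As in Voln\'y (2019) and
Peligrad and Voln\'y (2020), we view the sum as a martingale in one direction.
The comparison of iterated limits in Step 2 is modeled on Voln\'y (2019), and
for $d=2$ it is close to the symmetry of the box seminorms of Host (2009).

To get almost sure convergence we apply the induction hypothesis on a relatively
independent product of the space with itself. We do not know that commutation is
inherited by this product, so we work with Voln\'y's more general multiple
filtrations.

\begin{definition}
A \emph{$d$-system} is a standard Borel probability space with commuting
invertible measure preserving maps $T_1,\dots,T_d$ and filtrations
$\F^j_k=T_j^{-k}\F^j_0$, increasing in $k$ and invariant under $T_l$ for
$l\ne j$. A \emph{difference} is a function $D\in\bigcap_{p<\infty}L^p$ which,
for each $j$, is $\F^j_0$-measurable with $E(D|\F^j_{-1})=0$. A \emph{normalized
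sum} is a family
\[
Z_{\bn}=|\bn|^{-1/2}\sum_aS_{[\bn\bt^a]}(D^a),
\]
with finitely many differences $D^a$ and points $\bt^a\in[0,1]^d$.
\end{definition}

Let $\HH\subset\bigcap_j\F^j_0$ be a sigma algebra and $E_\HH=E(\cdot|\HH)$. By
(\ref{burk}), for $p\ge2$,
\begin{equation}\label{dom}
\sup_{\bn}E_\HH|Z_{\bn}|^p\le
C\sum_aE_\HH\sup_{\bn}\frac{S_{\bn}(|D^a|^p)}{|\bn|}.
\end{equation}
The right side has moments of all orders, by the $L^q$ maximal ergodic
inequality applied in each direction.

\begin{prop}\label{fdd}
In any $d$-system, let $\mathbf Z_{\bn}$ be a finite vector of normalized sums,
let $\psi$ be continuous with polynomial growth, and let
$\HH\subset\bigcap_j\F^j_0$. Then $E_\HH\psi(\mathbf Z_{\bn})$ converges a.s.\
and in $L^1$ as $\bn\to\infty$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Write $\bn=(n,\bm)$ and
$\F'=\bigcap_{j\ge2}\F^j_0$. Let $\I_j$ be the $T_j$-invariant sigma algebra and
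$A_K=K^{-1}\sum_{i=1}^KU_1^i$. When $d=1$, the index $\bm$ is absent and $\F'$ is
the whole sigma algebra.

Let $F_{\bm}$ be a normalized sum in the directions $2,\dots,d$, built from
differences of the $d$-system. Put
\[
G_{\bm}=F_{\bm}^2,\qquad H_{\bm}=E(G_{\bm}|\I_1),\qquad
\Delta_{K,\bm}=A_KG_{\bm}-H_{\bm}.
\]

\emph{Step 1. The variables $E(\Delta_{K,\bm}^2|\F')$ converge a.s.\ as
$\bm\to\infty$, and their supremum is integrable.}

Let $\tilde P$ be the law on $\Omega^3$ of three points
$\omega,\omega',\omega''$ which are conditionally i.i.d.\ given $\I_1$:
\[
\tilde E[u(\omega)v(\omega')w(\omega'')]=E[u\,E(v|\I_1)E(w|\I_1)].
\]
This law is symmetric in the three points. With the maps
$T_j\times T_j\times T_j$ and the filtrations $(\F^j_k)^{\otimes3}$, $j\ge2$, it
defines a $(d-1)$-system. By the ergodic theorem, $E(\cdot|\I_1)$ preserves
$\F^j_{-1}$-measurability for $j\ge2$. Hence a difference, evaluated at any one
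of the three points, is a difference of the new system. Now
\[
\big(A_KG_{\bm}(\omega)-G_{\bm}(\omega')\big)
\big(A_KG_{\bm}(\omega)-G_{\bm}(\omega'')\big)
\]
is a polynomial in normalized sums of the new system, and its conditional
expectation given $\omega$ is $\Delta_{K,\bm}^2(\omega)$. It remains to apply the
induction hypothesis and (\ref{dom}), conditioning on the copy of $\F'$ in the
first coordinate.

In particular, the following limit exists:
\[
\delta_K=\lim_{\bm}\|\Delta_{K,\bm}\|_2^2
=\lim_{\bm}\|A_KG_{\bm}\|_2^2-\lim_{\bm}\|H_{\bm}\|_2^2 .
\]

\emph{Step 2. We have $\delta_K\to0$ as $K\to\infty$.}

For $d=1$ this is the mean ergodic theorem. For $d\ge2$ we use the form of the
limit in dimension one, which is classical and also follows from (\ref{cf})
below. To a normalized sum $Z_n$ in a $1$-system attach the $L^2[0,1]$-valued
variable $\hat D=\sum_a1_{[0,t^a]}D^a$. The joint limit of such sums is
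conditionally Gaussian given the invariant sigma algebra $\I$, with covariances
$\Gamma(\hat D,\hat D')=E(\langle\hat D,\hat D'\rangle|\I)$. Thus
\begin{equation}\label{wick}
\lim_nE\big(Z_n^2{Z'_n}^2\big)
=E\big[\Gamma(\hat D,\hat D)\Gamma(\hat D',\hat D')+2\Gamma(\hat D,\hat D')^2\big].
\end{equation}

Suppose $d=2$. Let $\hat D$ be attached to $F_m$, let
$b=E(\langle\hat D,\hat D\rangle|\I_2)$, and set
\[
\theta_L(\omega',\omega'')=\Big(\frac1L\sum_{l=1}^L
\langle\hat D(T_2^l\omega'),\hat D(T_2^l\omega'')\rangle\Big)^2 .
\]
Apply (\ref{wick}) to the pairs $U_1^iF_m$, $U_1^{i'}F_m$. The $L^2$ norm of the
invariant part of a function is at most that of any of its ergodic averages. So,
for every $L$,
\[
\lim_m\|A_KG_m\|_2^2\le\|A_Kb\|_2^2+
\frac2{K^2}\sum_{i,i'=1}^KE\,\theta_L(T_1^i\omega,T_1^{i'}\omega).
\]
The function $\theta_L$ is a finite sum of products $v(\omega')w(\omega'')$. By
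the mean ergodic theorem, the right side therefore tends to
$\|E(b|\I_1)\|_2^2+2\tilde E\theta_L$ as $K\to\infty$. On the other hand,
(\ref{wick}) in the system of Step 1 gives
\[
\lim_m\|H_m\|_2^2=\lim_m\tilde E[G_m(\omega')G_m(\omega'')]
=\|E(b|\I_1)\|_2^2+2\lim_L\tilde E\theta_L .
\]
Subtracting and letting $L\to\infty$, we get $\delta_K\to0$.

Suppose $d\ge3$. Let $\phi(\bn)=E(n^{-1/2}\sum_{i=1}^nU_1^iF_{\bm})^4$, which is
the fourth moment of a normalized sum. Let $J_0$ and $J$ be disjoint sets of
directions, each with fewer than $d$ elements. We claim that
$\lim_{\bn_J}\lim_{\bn_{J_0}}\phi$ exists when the other coordinates are fixed.

For empty $J_0$ this is the induction hypothesis. Otherwise, consider the
normalized sums of the $D^a$ in the directions of $J_0$, together with all their
translates in the other directions. By induction they converge in finite
dimensional distributions, with all moments, to a stationary field
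$(Y^a_{\bi})$ indexed by $\bi\in\Z^{J_0^c}$. The martingale relations, tested
against bounded continuous functions of finitely many variables, pass to the
limit. So the $Y^a_{\zz}$ are differences in the canonical system with
filtrations $\sigma(Y^a_{\bi}:\ i_j\le k,\text{ all }a)$. Then
$\lim_{\bn_{J_0}}\phi$ is the fourth moment of a normalized sum of this system,
and a second use of the induction hypothesis proves the claim.

Write $[J_1;J_2;\dots]$ for the iterated limit of $\phi$, taken first in the
directions $J_1$, then in $J_2$, and so on. Let $R=\{3,\dots,d\}$. A joint limit
can be split into two consecutive limits whenever the inner one exists. So the
claim gives
\[
[1;2R]=[1;R;2]=[1R;2]=[R;1;2]=[R;12]=[R;2;1]=[2R;1].
\]
By (\ref{wick}), $[1;2R]=3\lim_{\bm}\|H_{\bm}\|_2^2$. Let $(Y_i)$ be the limit
of $(U_1^iF_{\bm})_{i\in\Z}$. By (\ref{wick}) again,
\[
[2R;1]=3\lim_K\Big\|\frac1K\sum_{i=1}^KY_i^2\Big\|_2^2
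=3\lim_K\lim_{\bm}\|A_KG_{\bm}\|_2^2 .
\]
Hence $\delta_K\to0$.

\emph{Step 3. For any intervals of integers $I_n\subset[1,n]$, almost surely as
$\bn\to\infty$,}
\begin{equation}\label{qv}
E_\HH\Big|\frac1n\sum_{i\in I_n}(U_1^iG_{\bm}-H_{\bm})\Big|\to0,\qquad
\frac1{n^2}\sum_{i=1}^nE_\HH U_1^i(G_{\bm}^2)\to0 .
\end{equation}

Note that $\HH\subset\F'$ and that $U_1$ commutes with $E(\cdot|\F')$. Write
$h^*=\sup_KA_Kh$. By (\ref{dom}), $g=\sup_{\bm}E(G_{\bm}^2|\F')$ has all moments,
and so has $g^*$. For all $N$ and $\bm$,
\begin{equation}\label{g}
\sum_{i=1}^NE_\HH U_1^i(G_{\bm}^2)\le NE_\HH g^*,\qquad
E_\HH H_{\bm}^2\le E_\HH g^* .
\end{equation}
The second bound follows from the first by Jensen's inequality and the ergodic
theorem. The first bound gives the second limit in (\ref{qv}).

Let $h_{K,N}=\sup_{\bm\ge N\oo}E(\Delta_{K,\bm}^2|\F')^{1/2}$. By Step 1,
$\|h_{K,N}\|_2^2\to\delta_K$ as $N\to\infty$. Replacing $G_{\bm}$ by
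$A_KG_{\bm}$ changes $\sum_{i\in I_n}U_1^iG_{\bm}$ by at most a sum of $2K$
terms $U_1^iG_{\bm}$ with distinct $i\in[1,n+K]$. By the Cauchy--Schwarz
inequality and (\ref{g}), their conditional expectation is a.s.\ $O(\sqrt n)$,
uniformly in $\bm$. So the upper limit of the first expression in (\ref{qv}) is
at most $E_\HH h_{K,N}^*$ for all $K$ and $N$. Since
$\|h_{K,N}^*\|_2\le2\|h_{K,N}\|_2$, this upper limit vanishes a.s.\ by Step 2.

Since $E_\HH|\Delta_{K,\bm}|\le E_\HH h_{K,N}$ for $\bm\ge N\oo$, we also have
\begin{equation}\label{app}
\Big\|\limsup_{\bm}E_\HH|\Delta_{K,\bm}|\Big\|_2\le\sqrt{\delta_K}.
\end{equation}

\emph{Step 4. Conclusion.}

Let $Z_{\bn}$ be a scalar normalized sum. Let $F^a_{\bm}$ be the normalized sum
of $D^a$ in the directions $2,\dots,d$ with endpoint $(t^a_2,\dots,t^a_d)$, and
put $F_{\bm}(s)=\sum_{a:\,t^a_1\ge s}F^a_{\bm}$. This is a step function of $s$
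with finitely many steps. We have $Z_{\bn}=\sum_{i=1}^n\xi_i$, where
$\xi_i=n^{-1/2}U_1^iF_{\bm}(i/n)$ are martingale differences for $(\F^1_i)$. Set
\[
v_{\bm}=\int_0^1E\big(F_{\bm}(s)^2|\I_1\big)\,ds .
\]
This variable is $\F^1_0$-measurable, by the ergodic theorem for $T_1^{-1}$. Let
$\rho_{\bn}=|\sum\xi_i^2-v_{\bm}|+\sum\xi_i^4$. By (\ref{qv}) and (\ref{g}),
applied on each step, $E_\HH\rho_{\bn}\to0$ and $\sup_{\bm}E_\HH v_{\bm}<\infty$
a.s.

Apply Theorem \ref{mcl} conditionally on $\F^1_0$. For all $\varepsilon,B>0$ and
the corresponding $\delta$, it gives
\[
\big|E(e^{\mathrm iZ_{\bn}}|\F^1_0)-e^{-v_{\bm}/2}\big|\le
\varepsilon+2v_{\bm}/B+2\delta^{-1}E(\rho_{\bn}|\F^1_0).
\]
Take $E_\HH$, let $\bn\to\infty$, and then let $\varepsilon\to0$ and
$B\to\infty$. We obtain
\begin{equation}\label{cf}
E_\HH e^{\mathrm iZ_{\bn}}-E_\HH e^{-v_{\bm}/2}\to0\quad\text{a.s.}
\end{equation}

For fixed $K$, the variables $E_\HH\exp(-\frac12\int_0^1A_K(F_{\bm}(s)^2)\,ds)$
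converge a.s.\ by the induction hypothesis. By (\ref{app}), the oscillation at
infinity of $E_\HH e^{-v_{\bm}/2}$ has arbitrarily small $L^2$ norm, so it
vanishes a.s. Thus $E_\HH e^{\mathrm iZ_{\bn}}$ converges a.s.

Apply this to all rational linear combinations of the coordinates of
$\mathbf Z_{\bn}$. By (\ref{dom}), the conditional laws of $\mathbf Z_{\bn}$
almost surely have bounded moments of every order. Therefore they converge
weakly, and the integrals of $\psi$ converge. Convergence in $L^1$ also follows
from (\ref{dom}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
We have $W_{\bn}(D)(\bt)=|\bn|^{-1/2}\sum_{\bi}c_{\bi}(\bt)U^{\bi}D$, where
$c_{\bi}(\bt)$ is the volume of $[\zz,\bn\bt]\cap(\bi-\oo,\bi]$. Since
$\sum_{\bi}(c_{\bi}(\bt)-c_{\bi}(\bs))^2\le d|\bn|\,\|\bt-\bs\|_\infty$,
inequality (\ref{burk}) gives
\[
E_{\zz}|W_{\bn}(D)(\bt)-W_{\bn}(D)(\bs)|^p\le
C\|D\|_\infty^p\|\bt-\bs\|_\infty^{p/2}.
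\]
Take $p>2d$. Outside one null set the bound holds for all $\bn$ and all rational
$\bs,\bt$, hence for all $\bs,\bt$. Kolmogorov's criterion then gives tightness
under $P^\omega$.

Similarly, $W_{\bn}(D)(\bt)-S_{[\bn\bt]}(D)/\sqrt{|\bn|}$ has conditional second
moment at most $C/\min_jn_j$. Proposition \ref{fdd} with $\HH=\F_{\zz}$ gives
convergence of the finite dimensional distributions at rational points. So
$\mu^\omega$ exists for almost all $\omega$.

The measure $\mu^\omega$ is determined by countably many functions
$h=\lim E_{\zz}e^{\mathrm iZ_{\bn}}$. By orthogonality
$\|U_jZ_{\bn}-Z_{\bn}\|_2\to0$, so
$E_{\zz}U_jh=\lim E_{\zz}e^{\mathrm iU_jZ_{\bn}}=h$ in $L^2$. Since
$\|U_jh\|_2=\|h\|_2$, this forces $U_jh=h$. Hence $\mu^{T_j\omega}=\mu^\omega$
a.s.

Finally, suppose that one shift is ergodic, and label it $T_1$. Then $v_{\bm}$
is constant, and by orthogonality it tends to
$\sum_{a,b}E(D^aD^b)\prod_j(t_j^a\wedge t_j^b)$. Taking the $D^a$ to be multiples
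of $D$ in (\ref{cf}) identifies $\mu^\omega$ as the law of $\|D\|_2W$.
\end{proof}

\section{Examples}

We begin with the counterexample. From Peligrad and Voln\'y (2020) we take the
idea of rare large martingale increments whose positions are known in the remote
past. Here each increment is spread over a cube of lags, and this keeps the field
bounded.

\begin{proof}[Proof of Theorem \ref{sharp}]
The field is a sum of independent components $f_s$, $s\ge1$. Component $s$
depends on a large multiple $\kappa=\kappa_s$ of $4$, chosen below. We omit $s$
from the notation where possible.

\emph{Construction.} Let $\Lambda$ be the set of $\bk\in\Z^d$ which are constant
on each group and satisfy $\sum_jk_j=d\kappa$ and $|k_j-\kappa|\le\kappa/4$. The
vectors $\bk-\kappa\oo$ are the points of a fixed lattice of rank $r-1$ in a
ball of radius $\kappa/4$. So $\#\Lambda\ge c_0\kappa^{r-1}$ for some $c_0>0$.
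The boxes $B_{\bk}=\{\bi:2^{k_j-1}<i_j\le2^{k_j}\text{ for all }j\}$,
$\bk\in\Lambda$, are disjoint. Their union $B$ has $2^{d\kappa-d}\#\Lambda$
points. Put
\[
N=2^{3\kappa/4},\quad M=2^{2\kappa},\quad \theta=s2^{-d\kappa/4},\quad
a=\theta N^d=s2^{d\kappa/2},\quad p=s/\#B .
\]
Then $pa^2\le C_s\kappa^{1-r}$.

At each site $\bi$ and for each $s$, take a symmetric sign $\varepsilon_{\bi}$
and a Bernoulli$(p)$ variable $\zeta_{\bi}$, all of them independent. Let
$\F_{\bk}$ be generated by all the variables at sites $\bi\le\bk$. Define
\[
\eta_{\bi}=\zeta_{\bi}\prod_{0<\|\bv\|_\infty<N}(1-\zeta_{\bi+\bv}),\qquad
D=\varepsilon_{\zz}\eta_{-M\oo},\qquad
f_s=\theta\sum_{\bu\in\{0,\dots,N-1\}^d}U^{-\bu}D .
\]
Then $D$ is an ortho-martingale difference. At most one term of the last sum is
nonzero, so $|f_s|\le\theta$.

\emph{Projective norms.} Fix $s$ and let $\kappa\to\infty$. Suppose
$x\to\infty$, $x\le a$, and $\Gamma$ is an event with $x^2P(\Gamma)\le pa^2$. For
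every $\lambda>0$,
\[
E\Psi(x1_\Gamma/\lambda)\le o(1)\,\lambda^{-2}pa^2\log^{r-1}(e+a^2/\lambda^2)=o(1),
\]
so $\|x1_\Gamma\|_\Psi\to0$. With $x=a$ this gives
$\sum_{\bu}\|\PP_{\zz}U^{\bu}f_s\|_\Psi=a\|D\|_\Psi\to0$.

Next, $V_{\bn}f_s$ is a combination of the same functions $U^{-\bu}D$ as $f_s$,
with coefficients at most $\theta\prod_j(n_j\wedge N)$. Hence
$|V_{\bn}f_s|\le\theta\prod_j(n_j\wedge N)1_\Gamma$, where $\Gamma=\{f_s\ne0\}$
has probability at most $N^dp$. Taking $x=\theta N^{d/2}=s2^{d\kappa/8}$, we get
\[
\sum_{\bn}|\bn|^{-3/2}\|E_{\oo}S_{\bn}(f_s)\|_\Psi\le C\|x1_\Gamma\|_\Psi\to0 .
\]

Choose $\kappa_s\ge s$ so large that these two sums, $\theta$ and $s(2N)^dp$ are
all at most $2^{-s}$. Then $X_{\zz}=\sum_sf_s$ is bounded and centered, and it
satisfies both projective conditions.

\emph{Failure of tightness.} Let $\Omega_s$ be the event that
$\eta_{\bi-M\oo}=1$ for some $\bi\in B$. These variables are
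$\F_{\zz}$-measurable because $2^{5\kappa/4}+N\le M$. If $\Omega_s$ fails, then
either all $\zeta_{\bi-M\oo}$, $\bi\in B$, vanish, or one of them equals $1$ and
has another nonzero $\zeta$ at distance less than $N$. So
\[
P(\Omega_s^c)\le e^{-s}+s(2N)^dp\le e^{-s}+2^{-s}.
\]
Almost every $\omega$ therefore lies in $\Omega_s$ for all large $s$.

For such $\omega$ and $s$, take $\bk\in\Lambda$ and $\bi\in B_{\bk}$ with
$\eta_{\bi-M\oo}(\omega)=1$, and let $\bn=2^{\bk+\oo}\in\NN_1$. Since
$N\le2^{k_j}$, the whole cube $\bi+\{0,\dots,N-1\}^d$ lies in $[\oo,\bn]$. Hence
under $P^\omega$ we have $S_{\bn}=a\varepsilon_{\bi}+S'$, with $S'$ independent
of the sign $\varepsilon_{\bi}$. The same is true of $\bar S_{\bn}$, because
$S_{\bn}-\bar S_{\bn}$ depends only on sites with a nonpositive coordinate.

Each of the two sums is thus at distance at least $a$ from any given constant
with probability at least $1/2$. Since $a/\sqrt{|\bn|}=s2^{-d/2}\to\infty$, the
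proof is complete.
\end{proof}

\begin{example}[Linear field]
Let $\xi\ne0$ be an ortho-martingale difference in $L^{\Phi_r}$, for instance a
centered i.i.d.\ innovation. Let
\[
X_{\zz}=\sum_{\bu\ge\zz}a_{\bu}U^{-\bu}\xi,\qquad \sum_{\bu}a_{\bu}^2<\infty,\qquad
b_{\bn,\bw}=\sum_{\zz\le\bv\le\bn-\oo}a_{\bv+\bw}.
\]
If $\sum_{\bn\ge\oo}|\bn|^{-3/2}(\sum_{\bw\ge\zz}b_{\bn,\bw}^2)^{1/2}<\infty$,
then the conclusions of Theorem \ref{MW} hold.
\end{example}

\begin{proof}
We have $V_{\bn}X_{\zz}=\sum_{\bw\ge\zz}b_{\bn,\bw}U^{-\bw}\xi$. Applying
(\ref{bdg}) in each direction gives
$\|V_{\bn}X_{\zz}\|_{\Phi_r}^2\le C\|\xi\|_{\Phi_r}^2\sum_{\bw}b_{\bn,\bw}^2$, so
(\ref{MWc}) holds.
\end{proof}

For instance, take $a_{\bu}=\prod_j(-1)^{u_j}(1+u_j)^{-\gamma}$ with
$1/2<\gamma\le1$. Then $|b_{\bn,\bw}|\le|a_{\bw}|$, so the quenched functional
CLT holds without centering. Hannan's condition fails even in $L^2$, since
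$\PP_{\zz}X_{\bu}=a_{\bu}\xi$.

\begin{example}[A field satisfying neither classical condition]
In the preceding setting let $d=2$ and $a_{u,v}=\alpha_u\beta_v$. Here
$\alpha_u=(-1)^u/(u+1)$, while $\beta_v=2^{-s}$ if $v=2^{4^s}$ with $s\ge1$, and
$\beta_v=0$ otherwise. Then $(\mathrm P_r)$ holds, but (\ref{H}) and (\ref{MWc})
both fail, even in $L^2$.
\end{example}

\begin{proof}
As above, $f=\sum_u\alpha_uU_1^{-u}\xi$ has finite Maxwell--Woodroofe norm. So
$(\mathrm P_r)$ holds with $f_{(0,v)}=\beta_vf$ and all other $f_{\bu}$ zero.
Condition (\ref{H}) fails because $\sum|\alpha_u|=\infty$.

For $k\le4^s$ we have $b_{(1,2^k),(0,w)}\ge2^{-s}$ for $2^k$ values of $w$. Hence
$\|X_{\zz}\|_{MW,\Phi_1}\ge4^s2^{-s}\|\xi\|_2$ for every $s$. This norm is
therefore infinite, and (\ref{MWc}) fails by the proof of Theorem \ref{MW}.
\end{proof}

\section{Appendix}

The first result combines the weak type inequality of Dunford and Schwartz for
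averages over cubes with the inequality of Fava (1972) for products of maximal
operators; see Krengel (1985), Chapter 6, Sections 1 and 3.

\begin{theorem}\label{fava}
Let $Q_1,\dots,Q_k$ be commuting positive contractions of $L^1$ and $L^\infty$.
Then the operator $Mh=\sup_nn^{-k}\sum_{\oo\le\bi\le n\oo}Q^{\bi}|h|$ satisfies
$P(Mh>\lambda)\le C_k\|h\|_1/\lambda$. If $M_1,\dots,M_r$ are operators of this
form, each with $k\le d$, then
\[
P(M_1\cdots M_rh>\lambda)\le C(d,r)\|h\|_{\varphi_r}/\lambda\qquad(\lambda>0).
\]
\end{theorem}

The next inequalities are those of Doob and Burkholder; see Burkholder (1973)
and Chapter 2 of Hall and Heyde (1980). Parts (a) and (b) come from applying the
one-parameter inequality in one direction after another. Their conditional forms
are obtained by multiplying by the indicator of an event of the conditioning
sigma algebra.

\begin{theorem}
(a) For a commuting filtration, $J\subset\{1,\dots,d\}$ and $p>1$,
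\begin{equation}\label{doob}
E_{\zz}\sup_{\bi\ge\zz}\Big|\prod_{j\in J}E^j_{i_j}h\Big|^p\le
\Big(\frac p{p-1}\Big)^{pd}E_{\zz}|h|^p .
\end{equation}
(b) For a difference $D$ in a $d$-system, $\HH\subset\bigcap_j\F^j_0$, $p\ge2$
and finitely many constants $c_{\bi}$,
\begin{equation}\label{burk}
\Big(E_\HH\Big|\sum_{\bi\ge\oo}c_{\bi}U^{\bi}D\Big|^p\Big)^{2/p}\le
C(p,d)\sum_{\bi\ge\oo}c_{\bi}^2\big(E_\HH|U^{\bi}D|^p\big)^{2/p}.
\end{equation}
(c) For martingale differences $\xi_i$,
\begin{equation}\label{bdg}
\Big\|\sum_i\xi_i\Big\|_{\Phi_r}^2\le C_r\Big\|\sum_i\xi_i^2\Big\|_{\varphi_r}
\le C_r\sum_i\|\xi_i\|_{\Phi_r}^2 .
\end{equation}
\end{theorem}

The last statement is a uniform version of the martingale CLT of McLeish (1974).
It follows from Theorem 3.2 of Hall and Heyde (1980), with constant limiting
variance, by arguing by contradiction along a sequence on which $v$ converges.

\begin{theorem}\label{mcl}
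For all $\varepsilon,B>0$ there is $\delta>0$ with the following property. If
$\xi_1,\dots,\xi_n$ are centered martingale differences, $v\in[0,B]$ and
$E|\sum\xi_i^2-v|+\sum E\xi_i^4\le\delta$, then
$|E\exp(\mathrm i\sum\xi_i)-e^{-v/2}|\le\varepsilon$.
\end{theorem}

\end{document}
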